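\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ch}{{\rm ch}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\eq}{{\rm eq}}
\newcommand{\INC}{{\rm INC}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\Rang}{{\rm Rang}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cB}{{\mathscr B}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\bd}{J^{\rm bd}_\lambda}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

\begin{document}

\title[Incompactness for countable chromatic number]
{Incompactness for countable chromatic number and complete ultrafilters}
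\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah obtained incompactness for chromatic number from a non-reflecting
stationary set. For countably many colours we find, under CH, the exact
hypothesis: the absence of an $\aleph_1$-complete ultrafilter. In particular,
under CH, compactness for countable chromatic number characterizes the
$\omega_1$-strongly compact cardinals. In ZFC we get incompactness at every
uncountable cardinal below the first weakly Mahlo cardinal, and a graph with
$\aleph_{\omega+1}$ nodes and chromatic number $\aleph_1$ whose smaller
subgraphs are countably chromatic. We also remove the cardinal arithmetic from
Shelah's theorem, for every regular number of colours.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction

(0A) \quad The questions and results

(0B) \quad Preliminaries
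\smallskip

\noindent \S1 \quad From no ultrafilter
\begin{quote}
[Under CH, a countable colouring of a suitable graph yields an
$\aleph_1$-complete ultrafilter.]
\end{quote}

\noindent \S2 \quad From almost free, without cardinal arithmetic
\begin{quote}
[We drop ``$\lambda=\lambda^\kappa$'' and prescribe the chromatic number.]
\end{quote}

\noindent \S3 \quad From no weakly Mahlo cardinal
\begin{quote}
[Examples in ZFC, including ones with exactly $\aleph_n$ and
$\aleph_{\omega+1}$ nodes.]
\end{quote}

\section{Introduction}

\subsection*{(0A) The questions and results}

Let $\INC(\lambda,\kappa)$ say that some graph with $\lambda$ nodes has
chromatic number $>\kappa$, although its subgraphs with fewer nodes have
chromatic number $\le\kappa$. Answering Magidor, Shelah \cite{Sh:1006} proved:
\begin{enumerate}
\item[$(*)$] $\INC(\lambda,\kappa)$ holds if $\kappa<\lambda$ are regular,
$\lambda=\lambda^\kappa$, and some stationary subset of
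$S^\lambda_\kappa=\{\delta<\lambda:\cf(\delta)=\kappa\}$ does not reflect.
\end{enumerate}
We are mostly concerned with $\kappa=\aleph_0$, and ask what is really needed
in place of the stationary set.

The subject goes back to Erd\H{o}s and Hajnal \cite{EH}, whose examples reach
every $\beth_n^+$, and who asked about $\aleph_{\omega+1}$. Rinot \cite{Ri} and
Lambie-Hanson and Rinot \cite{LR} got large gaps from squares and instances of
GCH. The preprint \cite{Sh:1018} announces ZFC examples, with
$\lambda^\kappa$ nodes, below the first fixed point of the $\aleph$ function.
We do not rely on it, and the later paper \cite{LR} lists compactness at
$\aleph_{\omega+1}$ for $\aleph_0$ colours as open. In the other direction,
$\omega_1$-strongly compact cardinals give compactness for $\aleph_0$ colours
(Bagaria and Magidor \cite{BM}). Feller and Holy \cite{FH} recently proved the
converse for \emph{list} colourings. For ordinary colourings they point to the
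difficulty of any reversal, and quote $(*)$ as a partial one.

Our main result is the full reversal under CH (\ref{a2}, \ref{a3}).
\begin{enumerate}
\item[(A)] Assume CH.
\begin{enumerate}
\item[(a)] For regular $\lambda=\lambda^{\aleph_0}$, $\INC(\lambda,\aleph_0)$
holds iff some $\sigma$-field of at most $\lambda$ subsets of $\lambda$ has no
$\aleph_1$-complete ultrafilter consisting of unbounded sets.
\item[(b)] For regular $\lambda>\aleph_0$, incompactness for length $\lambda$
holds iff $\lambda$ carries no uniform $\aleph_1$-complete ultrafilter.
\item[(c)] An uncountable $\lambda$ is $\omega_1$-strongly compact iff every
uncountably chromatic graph has an uncountably chromatic subgraph with
$<\lambda$ nodes.
\end{enumerate}
\end{enumerate}
The other two results are theorems of ZFC (\ref{c2}, \ref{c3} and \ref{b2}).
\begin{enumerate}
\item[(B)] If $\lambda>\aleph_0$ and no cardinal $\le\lambda$ is weakly Mahlo,
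some graph with at most $\lambda^{\aleph_0}$ nodes has chromatic number
$\aleph_1$, while its subgraphs with $<\lambda$ nodes are countably chromatic.
For $\lambda=\aleph_n$ and $\lambda=\aleph_{\omega+1}$ there is such a graph
with exactly $\lambda$ nodes.
\item[(C)] In $(*)$ the assumption $\lambda=\lambda^\kappa$ can be omitted. If
$2^{<\kappa}=\kappa$, the chromatic number can be any cardinal in the interval
$(\kappa,\min\{\lambda,2^\kappa\}]$.
\end{enumerate}
Thus (B) answers the question on $\aleph_{\omega+1}$, which is also Magidor's
second question in \cite{Sh:1006}. Two special cases are not claimed as new.
The case of (C) with $\aleph_0$ colours and merely uncountable chromatic number
is credited in \cite{LR} to Todorcevic \cite{To83}. A ZFC proof that the
Erd\H{o}s--Hajnal graph on $\omega_2$ (see \ref{y1}(3)) is uncountably
chromatic is also attributed to Todorcevic \cite{To97}.

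There are limits to these results. By \cite{Sh:347}, the analogues of (A) and
(B) for $\aleph_1$ colours can fail at $\aleph_{\omega+1}$. Relative to large
cardinals, CH cannot simply be deleted from (A)(a),(b), see \ref{a4}, and the
bound $2^\kappa$ in (C) is sharp for $\kappa=\aleph_0$, see \ref{b3}. We do not
know whether CH in (A) can be weakened to ``no cardinal $\le 2^{\aleph_0}$ is
weakly Mahlo''. Nor do we know whether ZFC gives exactly $\lambda$ nodes for
every regular $\lambda$ in (B).

Some of the ideas have precedents. The passage from finite lists to an
ultrafilter in \ref{a1} is akin to arguments for promise constraint
satisfaction, as in \cite{BK}. The analysis of the least new ordinal in
\ref{c2} is the one used in covering theorems, as in \cite{Sh:580}.

\subsection*{(0B) Preliminaries}

Ideals are proper, colourings give different colours to adjacent nodes, and
$\ch(G)$ is the chromatic number of $G$.

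\begin{definition}\label{y1}
1) \emph{Incompactness for length $\lambda$} means that there is an increasing
continuous sequence $\langle G_i:i\le\lambda\rangle$ of induced subgraphs of
$G_\lambda$ with $\ch(G_i)\le\aleph_0<\ch(G_\lambda)$ for all $i<\lambda$.

\noindent 2) An uncountable $\lambda$ is \emph{$\omega_1$-strongly compact} when
for every set $A$ some $\aleph_1$-complete ultrafilter on $[A]^{<\lambda}$
contains $\{t:a\in t\}$ for every $a\in A$.

\noindent 3) For an ideal $J$ on $I$, let $K(I,J)$ be the graph on
${}^I\omega$ in which $f,g$ are adjacent iff $\{t:f(t)=g(t)\}\in J$. The
\emph{Erd\H{o}s--Hajnal graph} on $\lambda$ is $K(\lambda,\bd)$, where $\bd$ is
the ideal of bounded sets.
\end{definition}

Fix $R\subseteq{}^\omega2$ of cardinality $\aleph_1$. For distinct $r,r'\in R$
let $\Delta(r,r')$ be the least $m$ with $r(m)\ne r'(m)$. We identify finite
sequences of natural numbers with natural numbers, by a one-to-one coding in
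which a sequence is larger than each of its entries.

\begin{definition}\label{y2}
Let $J$ be an ideal on $I$ and $\bar g=\langle g_v:v\in V\rangle$, where each
$g_v$ is a partial function from $I$ to $\omega$. Put
\[
\eq_n(v,w)=\{t\in\Dom(g_v)\cap\Dom(g_w):g_v(t)=g_w(t)\le n\}.
\]
The graph $G(\bar g,J)$ has set of nodes $V\times R$, and $(v,r),(w,r')$ are
adjacent iff $r\ne r'$ and $\eq_{\Delta(r,r')}(v,w)\in J$. For
$t\in\Dom(g_v)$ let $\mathbf c_t(v,r)=r\rest g_v(t)$.
\end{definition}

\begin{claim}\label{y3}
Let $G=G(\bar g,J)$.

\noindent 1) $\ch(G)\le\aleph_1$.

\noindent 2) If $a,b$ are adjacent, the set of $t$ for which
$\mathbf c_t(a),\mathbf c_t(b)$ are defined and equal belongs to $J$.

\noindent 3) If $\ch(G)\le\aleph_0$, there is $\mathbf n:V\to\omega$ such that
$\mathbf n(v)=\mathbf n(w)=n$ implies $\eq_n(v,w)\notin J$.
\end{claim}

\begin{proof}
1) Colour $(v,r)$ by $r$.

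2) For $a=(v,r)$ and $b=(w,r')$ this set is $\eq_{\Delta(r,r')}(v,w)$.

3) Fix a colouring by natural numbers. For each $v$ choose $r_v\ne r'_v$ such
that $(v,r_v)$ and $(v,r'_v)$ have the same colour $k_v$, and let
$m_v=\Delta(r_v,r'_v)$. Call
$(k_v,\,r_v\rest(m_v+1),\,r'_v\rest(m_v+1))$ the kind of $v$. There are
countably many kinds, so we can choose $\mathbf n(v)\ge m_v$ as a one-to-one
function of the kind. If $v,w$ are of the same kind, then
$\Delta(r_v,r'_w)=m_v$. The nodes $(v,r_v)$ and $(w,r'_w)$ have the same
colour, so they are not adjacent. Hence $\eq_{m_v}(v,w)\notin J$, which
suffices.
\end{proof}

\section{From no ultrafilter}

\begin{claim}\label{a1}
There is a sequence $\bar g$ of at most $\mu$ functions from $I$ to $\omega$
with $\ch(G(\bar g,J))=\aleph_1$ \underline{when}:
\begin{enumerate}
\item[$\boxplus$] $(a)$ \ $2^{\aleph_0}=\aleph_1$ and $\mu=\mu^{\aleph_0}$ is
infinite
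\item[] $(b)$ \ $J$ is an ideal on $I$, and $\cB$ is a $\sigma$-field of at
most $\mu$ subsets of $I$
\item[] $(c)$ \ no $\aleph_1$-complete ultrafilter on $\cB$ is disjoint from
$J$.
\end{enumerate}
\end{claim}

\begin{proof}
\stage{A} The functions.

Let $Q=[\cB]^{\le\aleph_0}$. For $p\in Q$ and $t\in I$ let
$\tp_p(t)=\{X\in p:t\in X\}$. By CH choose a one-to-one
$\pi_p:\cP(p)\to\omega_1$, and put $P_p(t)=\pi_p(\tp_p(t))$. For
$\alpha<\omega_1$ choose a one-to-one $e_\alpha:\alpha\to\omega$. For
$y\in{}^\omega Q$ let $\hat y=\bigcup_{j<\omega}y(j)$, so $\hat y\in Q$.

Let $V={}^\omega Q\times\omega_1$, so $|V|\le\mu$. For $(y,\xi)\in V$ and
$t\in I$ define $g_{y,\xi}(t)$ by the first clause that applies:
\begin{enumerate}
\item[$\bullet_0$] if $P_{y(j)}(t)>\xi$ for some $j$, it is
$\langle0,j,e_\alpha(\xi)\rangle$, where $j$ is the least such number and
$\alpha=P_{y(j)}(t)$
\item[$\bullet_1$] if $P_{\hat y}(t)<\xi$, it is
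$\langle1,e_\xi(P_{\hat y}(t))\rangle$
\item[$\bullet_2$] otherwise it is $\langle2\rangle$.
\end{enumerate}
Suppose that $\ch(G(\bar g,J))\le\aleph_0$, and let $\mathbf n$ be as in
\ref{y3}(3). We shall contradict $\boxplus(c)$.

\stage{B} Finitely many candidates for each $y$.

Fix $y\in{}^\omega Q$. Choose $n_y$ such that $\mathbf n(y,\xi)=n_y$ for
stationarily many $\xi$. The partial function $e_\xi^{-1}\rest n_y$ is a finite
subset of $\omega\times\xi$. By Fodor's lemma it is the same for all $\xi$ in
some stationary $E_y\subseteq\{\xi:\mathbf n(y,\xi)=n_y\}$. As $\pi_{\hat y}$
is one-to-one, there are $\tau_{y,i}\subseteq\hat y$ for $i<n_y$ such that
\begin{enumerate}
\item[$\oplus_1$] if $\xi\in E_y$, $i<n_y$ and
$g_{y,\xi}(t)=\langle1,i\rangle$, then $\tp_{\hat y}(t)=\tau_{y,i}$.
\end{enumerate}

With $Q$ discrete, ${}^\omega Q$ is completely metrizable. By the Baire
category theorem there are $n$ and $s\in{}^{<\omega}Q$ such that every finite
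sequence extending $s$ is an initial segment of some $y$ with $n_y=n$. We may
assume that $s$ has length at least $n$. Let
\[
A=\{y\in{}^\omega Q:s\subseteq y,\ n_y=n\},\qquad
A_p=\{y\in A:p\in\Rang(y)\}\quad(p\in Q).
\]
The sets $A_p$ have the finite intersection property. Let $D$ be an ultrafilter
on $A$ containing all of them.

\stage{C} Comparing candidates.
\begin{enumerate}
\item[$\oplus_2$] If $y\in A$ and $z\in A_{\hat y}$, then for some $i<n$ we have
\[
\tau_{z,i}\cap\hat y=\tau_{y,i}\quad\text{and}\quad
\{t:\tp_{\hat y}(t)=\tau_{y,i}\}\notin J.
\]
\end{enumerate}
[Why? Choose $\zeta\in E_z$, and then $\xi\in E_y$ above $\zeta$. By the choice
of $\mathbf n$, the set $W=\eq_n((y,\xi),(z,\zeta))$ is not in $J$. Let
$t\in W$.

Suppose that the common value $g_{y,\xi}(t)=g_{z,\zeta}(t)$ has the form
$\langle0,j,k\rangle$. Then $j<n$, so $y(j)=s(j)=z(j)$. For
$\alpha=P_{s(j)}(t)$ we get $e_\alpha(\xi)=k=e_\alpha(\zeta)$, which is
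impossible. So $\bullet_0$ applies to neither pair.

Since $\hat y\in\Rang(z)$, it follows that $P_{\hat y}(t)\le\zeta<\xi$. Hence
$\bullet_1$ applies to $(y,\xi)$, and the common value is $\langle1,i\rangle$
for some $i<n$. Fix $i$ for which this happens on a set of $t$'s that is not in
$J$. For these $t$, by $\oplus_1$, we have $\tp_{\hat y}(t)=\tau_{y,i}$ and
$\tp_{\hat z}(t)=\tau_{z,i}$. As $\hat y\subseteq\hat z$, this $i$ is as
required.]

\stage{D} The ultrafilter.

For each $y\in A$ choose $i(y)<n$ that witnesses $\oplus_2$ for $D$-almost all
$z$. Choose $i$ such that $A^*=\{y\in A:i(y)=i\}$ is in $D$, and let
\[
U=\{X\in\cB:X\in\tau_{z,i}\text{ for $D$-almost all }z\}.
\]
If $y\in A^*$ then $U\cap\hat y=\tau_{y,i}$, and hence
$\{t:\tp_{\hat y}(t)=U\cap\hat y\}\notin J$. Every $p\in Q$ is included in
$\hat y$ for some $y\in A^*$, because $A^*\cap A_p\ne\emptyset$. Therefore
\begin{enumerate}
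\item[$\oplus_3$] $\{t:\tp_p(t)=U\cap p\}\notin J$ for every countable
$p\subseteq\cB$.
\end{enumerate}
In particular, on each countable subset of $\cB$ the family $U$ agrees with some
principal ultrafilter. So $U$ is an $\aleph_1$-complete ultrafilter on $\cB$.
Taking $p=\{X\}$ in $\oplus_3$ shows that no $X\in U$ belongs to $J$. This
contradicts $\boxplus(c)$.
\end{proof}

\begin{theorem}\label{a2}
Assume CH, and let $J$ be an ideal on $I$. Then $\ch(K(I,J))\le\aleph_0$ iff
some $\aleph_1$-complete ultrafilter on $I$ is disjoint from $J$.
\end{theorem}

\begin{proof}
Given such an ultrafilter, colour each $f$ by the value it takes almost
everywhere. If there is none, apply \ref{a1} with $\cB=\cP(I)$. By \ref{y3}(2),
the map $a\mapsto\langle\mathbf c_t(a):t\in I\rangle$ is a homomorphism from
$G(\bar g,J)$ into $K(I,J)$.
\end{proof}

\begin{conclusion}\label{a3}
Statement (A) of the introduction holds.
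\end{conclusion}

\begin{proof}
\underline{Clause (a)}: Given such a $\sigma$-field, apply \ref{a1} with
$I=\mu=\lambda$ and $J=\bd$. A subgraph with $<\lambda$ nodes has $<\lambda$
edges, so by \ref{y3}(2) and regularity it is coloured by $\mathbf c_t$ for all
large $t$. Hence the graph has exactly $\lambda$ nodes and witnesses
$\INC(\lambda,\aleph_0)$.

Conversely, let a graph $G$ on $\lambda$ witness $\INC(\lambda,\aleph_0)$, and
let $d_t:t\to\omega$ colour $G\rest t$. The sets
$X_{\alpha,k}=\{t>\alpha:d_t(\alpha)=k\}$ generate a $\sigma$-field of size at
most $\lambda^{\aleph_0}=\lambda$. An $\aleph_1$-complete ultrafilter on it
consisting of unbounded sets would contain, for each $\alpha$, exactly one
$X_{\alpha,k}$. Then $\alpha\mapsto k$ would colour $G$.

\smallskip\noindent
\underline{Clause (b)}: If there is such an ultrafilter, the limit along it of
countable colourings of the $G_i$ is a countable colouring of $G_\lambda$.

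If there is none, $K(\lambda,\bd)$ is uncountably chromatic by \ref{a2}. For
$i\le\lambda$ let $G_i$ be the graph on ${}^\lambda\omega\times i$ in which
$(f,\alpha),(g,\beta)$ are adjacent iff $f(t)\ne g(t)$ for all
$t\ge\max\{\alpha,\beta\}$. For $i<\lambda$, the map $(f,\alpha)\mapsto f(i)$
colours $G_i$. A countable colouring of $G_\lambda$ would give one of
$K(\lambda,\bd)$: assign to $f$ a colour that $(f,\alpha)$ has for unboundedly
many $\alpha$.

\smallskip\noindent
\underline{Clause (c)}: If $\lambda$ is $\omega_1$-strongly compact, take the
limit of countable colourings of the small subgraphs, as in \cite{BM}.

Otherwise let $A$ witness the failure of \ref{y1}(2). Let $J$ be the ideal on
$I=[A]^{<\lambda}$ generated by the sets $\{t:a\notin t\}$ for $a\in A$. By
\ref{a2}, $K(I,J)$ is uncountably chromatic. For each edge $\{f,g\}$ there is a
finite $u\subseteq A$ such that $f(t)\ne g(t)$ whenever $u\subseteq t$. Given a
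subgraph with $<\lambda$ nodes, the union $t$ of the relevant sets $u$ belongs
to $I$, and $f\mapsto f(t)$ colours the subgraph.
\end{proof}

The next observation uses Prikry's well-known analysis of Cohen extensions
over a measurable cardinal.

\begin{observation}\label{a4}
Let $\lambda$ be measurable and add $\chi=2^\lambda$ Cohen reals. In the
extension $K(\lambda,\bd)$ is countably chromatic, so incompactness for length
$\lambda$ and $\INC(\lambda,\aleph_0)$ both fail. But $\lambda\le2^{\aleph_0}$,
so $\lambda$ carries no uniform $\aleph_1$-complete ultrafilter.
\end{observation}

\begin{proof}
Let $j$ be the embedding given by a normal measure on $\lambda$. Over the
extension, $j$ lifts after forcing with the Cohen poset $\mathbb Q$ on
$j(\chi)\setminus j[\chi]$. As $|j(\chi)|=\chi\le2^{\aleph_0}$, the poset
$\mathbb Q$ is the union of centered sets $\mathbb Q_m$, $m<\omega$. Colour $f$
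by a pair $(m,k)$ such that some member of $\mathbb Q_m$ forces
$j(f)(\lambda)=k$. If $f,g$ are adjacent then $j(f)(\lambda)\ne j(g)(\lambda)$
is forced, so their colours differ. Finally, countable colourings of the $G_i$
in \ref{y1}(1) give a homomorphism from $G_\lambda$ into $K(\lambda,\bd)$.
\end{proof}

Clause (a) of (A) also fails in this model once $\lambda=\lambda^{\aleph_0}$ is
understood to be dropped with CH: a one-to-one map from $\lambda$ into
${}^\omega2$ gives countably many sets which no uniform $\aleph_1$-complete
ultrafilter can measure.

\section{From almost free, without cardinal arithmetic}

\begin{claim}\label{b1}
Some graph with $\lambda$ nodes has chromatic number exactly $\chi$, and all its
subgraphs with $<\lambda$ nodes have chromatic number $\le\kappa$,
\underline{when}:
\begin{enumerate}
\item[$(a)$] $\kappa<\lambda$ are regular, $|S|=\lambda$, and $\eta_\alpha$ is a
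$\kappa$-sequence of ordinals for each $\alpha\in S$
\item[$(b)$] for every $u\in[S]^{<\lambda}$ there is $h:u\to\kappa$ such that
$\eta_\alpha(i)\ne\eta_\beta(i)$ whenever $\alpha\ne\beta$ are in $u$ and
$i\ge\max\{h(\alpha),h(\beta)\}$
\item[$(c)$] every partition of $S$ into $<\lambda$ pieces has a piece on which
none of the maps $\alpha\mapsto\eta_\alpha(i)$, $i<\kappa$, is one-to-one
\item[$(d)$] either $\chi=\kappa^+$, or $2^{<\kappa}=\kappa$ and
$\kappa<\chi\le\min\{\lambda,2^\kappa\}$.
\end{enumerate}
\end{claim}

\begin{proof}
\stage{A} The graph.

If $\lambda=\kappa^+$ the complete graph will do, so assume $\lambda>\kappa^+$.
Choose a set $X\subseteq{}^\kappa\kappa$ of $\chi$ pairwise eventually different
functions. In the first case of $(d)$ such a set exists by the usual
diagonalization. In the second case take $\chi$ functions of the form
$i\mapsto r\rest i$, where $r\in{}^\kappa2$, identifying ${}^{<\kappa}2$ with
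$\kappa$.

The set of nodes of $G$ is $S\times X$. Join $(\alpha,x)$ and $(\beta,y)$ iff
$\alpha\ne\beta$ and for some $i<\kappa$
\[
\eta_\alpha(i)=\eta_\beta(i)\quad\text{and}\quad
x(j)\ne y(j)\text{ for all }j\in[i,\kappa).
\]
The map $(\alpha,x)\mapsto x$ shows that $\ch(G)\le\chi$.

\stage{B} Small subgraphs.

Let $u$ and $h$ be as in $(b)$. Colour $(\alpha,x)\in u\times X$ by
$(h(\alpha),x(h(\alpha)))$. Suppose that $i$ witnesses an edge between
$(\alpha,x)$ and $(\beta,y)$, and that $h(\alpha)=h(\beta)=j$. Then $i<j$ by
$(b)$, so $x(j)\ne y(j)$ and the colours differ.

\stage{C} $\ch(G)\ge\chi$.

Suppose that $G$ has a colouring with $\sigma$ colours, where
$\kappa\le\sigma<\chi$. For $\alpha\in S$ choose $x_\alpha\ne y_\alpha$ such
that $(\alpha,x_\alpha)$ and $(\alpha,y_\alpha)$ have the same colour
$k_\alpha$. Choose $i_\alpha$ from which on $x_\alpha$ and $y_\alpha$ differ.
Partition $S$ according to $(k_\alpha,i_\alpha,x_\alpha,y_\alpha)$ in the first
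case of $(d)$, and according to
$(k_\alpha,i_\alpha,x_\alpha(i_\alpha),y_\alpha(i_\alpha))$ in the second.

In both cases there are $<\lambda$ pieces. Also, if $\alpha,\beta$ lie in one
piece then $x_\alpha(j)\ne y_\beta(j)$ for all $j\ge i_\alpha$. By $(c)$ some
piece contains $\alpha\ne\beta$ with
$\eta_\alpha(i_\alpha)=\eta_\beta(i_\alpha)$. Then $(\alpha,x_\alpha)$ and
$(\beta,y_\beta)$ are adjacent and have the same colour, a contradiction.
\end{proof}

\begin{conclusion}\label{b2}
The conclusion of \ref{b1} holds whenever $\kappa<\lambda$ are regular,
$S\subseteq S^\lambda_\kappa$ is stationary and does not reflect, and $\chi$ is
as in \ref{b1}$(d)$.
\end{conclusion}

\begin{proof}
For $\delta\in S$ let $\eta_\delta$ be an increasing $\kappa$-sequence of
successor ordinals with limit $\delta$. Clause $(c)$ follows from Fodor's
lemma, applied to a stationary piece.

Clause $(b)$ is classical. One shows by induction on $\gamma<\lambda$ that for
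all $\beta<\gamma$, the $\eta_\delta$ with $\delta\in S\cap(\beta,\gamma]$ have
pairwise disjoint tails lying in $(\beta,\gamma)$. Successor steps are trivial.
For limit $\gamma$ choose a club $e$ of $\gamma$ with $\min(e)=\beta$ and
$e\cap S\subseteq\{\beta\}$. If $\gamma\in S$, let $e$ consist of $\beta$ and
the closure of a tail of $\eta_\gamma$. Now apply the induction hypothesis
between consecutive points of $e$. The tails obtained in this way avoid $e$.
\end{proof}

The following is a variant of the compactness argument in \cite{Sh:347}.

\begin{observation}\label{b3}
Let $\nu$ be strongly compact and $\lambda=\nu^+$. After Prikry forcing at
$\nu$, some stationary subset of $S^\lambda_{\aleph_0}$ does not reflect. Yet
every graph on $\lambda$ whose smaller subgraphs are countably chromatic has
chromatic number $\le2^{\aleph_0}<\lambda$.
\end{observation}

\begin{proof}
The ground model set $S^\lambda_\nu$ does not reflect, remains stationary by the
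$\lambda$-c.c., and consists in the extension of ordinals of countable
cofinality.

Let $\dot G$ name a graph as stated, and for $t<\lambda$ let $\dot d_t$ name a
colouring of $\dot G\rest t$ by natural numbers. By the Prikry property, for
each stem $s$ and $\alpha<t$ there is a unique $k_s(t,\alpha)$ which some
condition with stem $s$ forces to be $\dot d_t(\alpha)$. Let $k_s(\alpha)$ be
its limit in $t$ along a fixed uniform $\nu$-complete ultrafilter on $\lambda$.
Conditions with the same stem are compatible. So if a condition with stem $s$
forces $\alpha,\beta$ to be adjacent, then $k_s(\alpha)\ne k_s(\beta)$. Hence
$\alpha\mapsto\langle k_{s_m}(\alpha):m<\omega\rangle$ is a colouring, where
the $s_m$ are the initial segments of the Prikry sequence.
\end{proof}

\section{From no weakly Mahlo cardinal}

Finite sequences of ordinals are compared coordinatewise.

\begin{claim}\label{c1}
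Let $\theta_0<\dots<\theta_{m-1}\le\lambda$ be regular uncountable cardinals.
Let $A$ be a family of countable sets of ordinals such that every finite subset
of $\lambda$ is included in a member of $A$. \underline{Then} there are
$M,N\in A$ and $\gamma_\ell\in N\cap\theta_\ell$, for $\ell<m$, such that:
\begin{enumerate}
\item[$(a)$] $\sup(M\cap\theta_\ell)<\gamma_\ell$
\item[$(b)$] if $\ell>0$ then $\cf(\gamma_\ell)=\theta_{\ell-1}$ and
$\sup(N\cap\gamma_\ell)<\sup(M\cap\theta_\ell)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $S_0=\theta_0\setminus\{0\}$, and
$S_\ell=S^{\theta_\ell}_{\theta_{\ell-1}}$ for $\ell>0$. First note:
\begin{enumerate}
\item[$\oplus$] if $F:\prod_\ell S_\ell\to\prod_\ell\theta_\ell$ and always
$F(\bar\gamma)<\bar\gamma$, then for some $\bar\beta\in\prod_\ell\theta_\ell$
the set $\{\bar\gamma:F(\bar\gamma)\le\bar\beta\}$ is cofinal in
$\prod_\ell\theta_\ell$.
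\end{enumerate}
[Why? Use induction on $m$, the case $m=0$ being trivial. Fix
$\bar\gamma'\in\prod_{\ell<m-1}S_\ell$. By Fodor's lemma,
$F(\bar\gamma'{}^\frown\langle\gamma\rangle)$ has a constant value
$F'(\bar\gamma')^\frown\langle b(\bar\gamma')\rangle$ for stationarily many
$\gamma\in S_{m-1}$. Apply the induction hypothesis to $F'$, and let
$\beta_{m-1}$ be the supremum of the fewer than $\theta_{m-1}$ ordinals
$b(\bar\gamma')$.]

For $\bar\gamma\in\prod_\ell S_\ell$ choose $N_{\bar\gamma}\in A$ containing
every $\gamma_\ell$. Let $F(\bar\gamma)(0)=0$, and
$F(\bar\gamma)(\ell)=\sup(N_{\bar\gamma}\cap\gamma_\ell)$ for $\ell>0$. Take
$\bar\beta$ from $\oplus$, and then $M\in A$ containing every $\beta_\ell+1$.
Finally choose $\bar\gamma$ with $F(\bar\gamma)\le\bar\beta$ and
$\gamma_\ell>\sup(M\cap\theta_\ell)$ for all $\ell$, and let
$N=N_{\bar\gamma}$.
\end{proof}

Let $\mathbf s(\lambda)$ be the least cardinality of a stationary subset of
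$[\lambda]^{\aleph_0}$. For uncountable $\lambda$ we have
$\lambda\le\mathbf s(\lambda)\le\lambda^{\aleph_0}$.

\begin{theorem}\label{c2}
Assume that $\lambda>\aleph_0$ and that no cardinal $\le\lambda$ is weakly
Mahlo. \underline{Then} some graph with $\mathbf s(\lambda)$ nodes has chromatic
number $\aleph_1$, and all its subgraphs with $<\lambda$ nodes are countably
chromatic.
\end{theorem}

\begin{proof}
\stage{A} An algebra on $\lambda+1$.

For each limit ordinal $\nu\le\lambda$ fix a club $C_\nu\subseteq\nu$ of order
type $\cf(\nu)$, and let $C_\nu(i)$ be its $i$-th member. If $\nu$ is regular
and uncountable, choose $C_\nu$ to contain no infinite regular cardinal; this is
possible because $\nu$ is not weakly Mahlo. Equip $\lambda+1$ with the constants
$0,\lambda$ and the operations successor, predecessor, cofinality and
\[
\sup(C_\nu\cap\alpha),\qquad \min(C_\nu\setminus\alpha),\qquad
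\otp(C_\nu\cap\alpha),\qquad C_\nu(\alpha),
\]
giving them the value $0$ where they are undefined.

Let $\cS$ be a stationary family of countable subalgebras, with
$|\cS|=\mathbf s(\lambda)$. For $M\in\cS$ fix a map $x_M$ from $\omega$ onto
$M$. List the terms in the variables $u,v_0,v_1,\dots$ as
$\langle\tau_k:k<\omega\rangle$, in such a way that $v_j$ occurs in $\tau_k$
only if $j<k$. Let $\tau_k^M(t)$ be the value of $\tau_k$ at $u=t$,
$v_j=x_M(j)$. So $M(t)=\{\tau^M_k(t):k<\omega\}$ is the subalgebra generated by
$M\cup\{t\}$.

\stage{B} The least new ordinal.

For $M\in\cS$ and $t\in\lambda\setminus M$ let $\nu=\min(M(t)\setminus M)$ and
$\theta=\min(M\setminus\nu)$. As $\omega\cup\{\lambda\}\subseteq M$, we have
$\omega\le\nu<\theta\le\lambda$. By definition
\begin{enumerate}
\item[$\oplus_1$] $M(t)\cap\nu=M\cap\theta$, and $M\cap[\nu,\theta)=\emptyset$.
\end{enumerate}
Moreover
\begin{enumerate}
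\item[$\oplus_2$] $\theta$ is a regular uncountable cardinal.
\end{enumerate}
[Why? A predecessor of $\theta$ would lie in $M\cap[\nu,\theta)$, so $\theta$ is
a limit ordinal. If $\cf(\theta)<\theta$, then
$\cf(\theta)\in M\cap\theta\subseteq\nu$. So $i=\otp(C_\theta\cap\nu)$ belongs
to $M(t)\cap\nu\subseteq M$, and $C_\theta(i)\in M\cap[\nu,\theta)$, a
contradiction.]
\begin{enumerate}
\item[$\oplus_3$] $\nu$ is a limit ordinal, and $\sigma=\cf(\nu)$ belongs to
$M\cap\theta$.
\end{enumerate}
[Why? If $\beta=\sup(C_\theta\cap\nu)$ were below $\nu$, it would be in $M$, and
then $\min(C_\theta\setminus(\beta+1))\in M\cap[\nu,\theta)$. So $\nu$ is a
limit point of $C_\theta$. Hence $\nu\in C_\theta$, so $\nu$ is not regular, and
$\cf(\nu)\in M(t)\cap\nu$.]

\stage{C} The graph and its small subgraphs.

For $t\in\lambda\setminus M$ let $g_M(t)$ be some triple $\langle k,j,j'\rangle$
such that
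\[
\tau^M_k(t)=\nu,\qquad x_M(j)=\theta,\qquad x_M(j')=\sigma.
\]
Let $G=G(\bar g,J)$, where $\bar g=\langle g_M:M\in\cS\rangle$ and
$J=\{\emptyset\}$. It has $\mathbf s(\lambda)$ nodes. Given fewer than $\lambda$
nodes $(M,r)$, choose $t<\lambda$ outside all their sets $M$. By \ref{y3}(2),
$\mathbf c_t$ is a countable colouring of these nodes.

\stage{D} $\ch(G)=\aleph_1$.

Otherwise let $\mathbf n$ be as in \ref{y3}(3). By pressing down there are $n$,
$s$ and a stationary $A\subseteq\cS$ such that $\mathbf n(M)=n$ and
$x_M\rest n=s$ for all $M\in A$. Let $\theta_0<\dots<\theta_{m-1}$ list the
regular uncountable cardinals in $\Rang(s)$, and take $M,N,\bar\gamma$ from
\ref{c1}.

There is $t\in\eq_n(M,N)$. The three entries of $g_M(t)=g_N(t)$ are $<n$, and
$x_M\rest n=x_N\rest n$. So the ordinals $\nu,\theta,\sigma$ of Stage B are the
same for $(M,t)$ and for $(N,t)$, and $\theta,\sigma\in\Rang(s)$. Let
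$\theta=\theta_\ell$ and $\gamma=\gamma_\ell$. By $\oplus_1$ for $M$ and
\ref{c1}$(a)$, and by $\oplus_1$ for $N$,
\begin{enumerate}
\item[$\oplus_4$] $M(t)\cap\nu=M\cap\theta\subseteq\gamma$, and
$\gamma\in N\cap\theta=N(t)\cap\nu$.
\end{enumerate}

\smallskip\noindent\underline{Case 1}: $\sigma=\aleph_0$.

Then $C_\nu\subseteq M(t)\cap\nu\subseteq\gamma<\nu$, although $C_\nu$ is
unbounded in $\nu$.

\smallskip\noindent\underline{Case 2}: $\sigma>\aleph_0$.

Then $\ell>0$ and $\sigma\le\theta_{\ell-1}=\cf(\gamma)$. As
$\otp(C_\nu\cap\gamma)<\sigma$, the ordinal $\beta=\sup(C_\nu\cap\gamma)$ is
below $\gamma$. It belongs to $N(t)\cap\nu$, hence to $N\cap\gamma$. By
\ref{c1}$(b)$ there is $\alpha\in M\cap\theta$ above $\beta$. Now
$\min(C_\nu\setminus\alpha)$ belongs to $M(t)\cap\nu$, so by $\oplus_4$ it is a
member of $C_\nu\cap\gamma$ above $\beta$. This is a contradiction.
\end{proof}

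For $\aleph_{\omega+1}$ we quote two theorems of Shelah \cite{Sh:g}:
\begin{enumerate}
\item[$(\alpha)$] $\cf([\aleph_\omega]^{\aleph_k},\subseteq)=\pp(\aleph_\omega)$
for every $k<\omega$
\item[$(\beta)$] if $\pp(\aleph_\omega)>\aleph_{\omega+1}$, there are
$\eta_\alpha\in{}^\omega\aleph_\omega$, for $\alpha<\aleph_{\omega+1}$,
satisfying \ref{b1}$(b)$ with $\kappa=\aleph_0$ and
$S=\lambda=\aleph_{\omega+1}$.
\end{enumerate}

\begin{conclusion}\label{c3}
1) Let $\lambda=\aleph_n$ with $0<n<\omega$, or $\lambda=\aleph_{\omega+1}$.
Some graph with $\lambda$ nodes has chromatic number $\aleph_1$, and all its
subgraphs with fewer nodes are countably chromatic.

\noindent 2) Assume GCH, and let $\lambda$ be uncountable with no Mahlo cardinal
$\le\lambda$. Then $\INC(\lambda,\aleph_0)$ holds iff $\cf(\lambda)>\aleph_0$.
\end{conclusion}

\begin{proof}
1) Every algebra on $\mu^+$ in a countable language has a subalgebra which is an
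ordinal in $[\mu,\mu^+)$. Hence
$\mathbf s(\mu^+)\le\mu^+\cdot\mathbf s(\mu)$. As
$\mathbf s(\aleph_1)=\aleph_1$, we get $\mathbf s(\aleph_n)=\aleph_n$, and
\ref{c2} applies.

Let $\lambda=\aleph_{\omega+1}$. If $\pp(\aleph_\omega)>\lambda$, use $(\beta)$
and \ref{b1} with $\chi=\aleph_1$. Clause $(c)$ there holds because some piece
has $\lambda$ elements, while each coordinate takes at most $\aleph_\omega$
values.

Otherwise it suffices, by \ref{c2}, to show that
$\mathbf s(\aleph_\omega)\le\lambda$. We use an argument from \cite{Sh:580}. By
$(\alpha)$, for $k=0,1$ there is a cofinal
$\cP_k\subseteq[\aleph_\omega]^{\aleph_k}$ of size $\lambda$. Write each
$b\in\cP_1$ as an increasing continuous union of countable sets $b_i$,
$i<\omega_1$. Given a club of $[\aleph_\omega]^{\aleph_0}$, build in it an
increasing continuous chain $\langle x_i:i<\omega_1\rangle$ with
$x_i\subseteq a_i\subseteq x_{i+1}$ for some $a_i\in\cP_0$. Choose $b\in\cP_1$
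including $x=\bigcup_ix_i$. For club many $i$ we have
$x_i=x\cap b_i=a_i\cap b_i$. So the infinite sets of the form $a\cap b_i$, with
$a\in\cP_0$ and $b\in\cP_1$, form a stationary family of size at most $\lambda$.

2) Under GCH, weakly Mahlo cardinals are Mahlo. If $\cf(\lambda)>\aleph_0$ then
$\lambda^{\aleph_0}=\lambda$, and \ref{c2} applies. If $\cf(\lambda)=\aleph_0$,
the nodes of any graph of size $\lambda$ split into countably many smaller
sets, which can be coloured from disjoint countable sets of colours.
\end{proof}

\end{document}
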